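\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\girth}{girth}

\begin{document}
\title[$p$-approximation properties beyond exactness]
{On $p$-approximation properties and invariant uniform Roe algebras
beyond exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<\infty$, we prove that a countable discrete group has the
$p$-approximation property if and only if it has the $p$-operator
invariant translation approximation property. This removes the
exactness hypothesis from theorems of Zacharias and Chung.
For $p\neq2$, we show that groups acting properly on spaces with walls
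are $p$-weakly amenable, so these equivalent properties do not imply
exactness. We also construct a finitely presented group which fails
the scalar $p$-invariant translation approximation property for all
$1<p<\infty$, answering a question of Roe when $p=2$.
Finally, we prove that $p$-nuclearity of the $\ell^p$ uniform Roe
algebra characterizes property A for each $1<p<\infty$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The reduced $C^*$-algebra of a countable discrete group $\Gamma$ sits
inside the uniform Roe algebra of $\Gamma$ and is fixed by right
translation. Roe asked whether it is always the whole fixed-point
algebra, in which case $\Gamma$ is said to have the invariant
translation approximation property (ITAP)
\cite[Section~11.5.3]{RoeL}. Zacharias \cite{Zach} introduced a version
with operator space coefficients and proved that, among exact groups,
it is equivalent to the approximation property (AP) of Haagerup and
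Kraus \cite{HK}. Katsura and Uuye \cite{KU} found a further
characterization, again among exact groups.

Chung \cite{Chung} recently carried this theory over to $\ell^p$ for
$1<p<\infty$, with the $p$-AP of An, Lee and Ruan \cite{ALR} in place
of the AP. The relevant condition, called the $p$-operator ITAP, is
that
\[
B_u^p(|\Gamma|,S)^\Gamma=F_\lambda^p(\Gamma)\otimes S
\]
for all closed subspaces $S\subseteq K(\ell^p)$. By
\cite[Theorem~6.10]{Chung}, an exact group has this property precisely
when it has the $p$-AP. Exactness enters through property A, which is
also shown there to imply $p$-nuclearity of $\ell^p$ uniform Roe
algebras. Our purpose is to determine what happens without these
hypotheses.

Our main result is that \emph{the $p$-AP and the $p$-operator ITAP are
equivalent for every countable discrete group and every $1<p<\infty$}
(Theorem~\ref{thm:main}). To our knowledge, this is new also for
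$p=2$, where it shows that the property of Zacharias implies
exactness. The proof replaces property A by compactness of ghost
operators, which we deduce from the single coefficient space
$S=K(\ell^p)$.

For $p\neq2$, the theorem cannot be reduced to the exact case. We show
that every group acting properly on a space with walls is $p$-weakly
amenable with constant $1$ for all $p\in(1,\infty)\setminus\{2\}$
(Theorem~\ref{thm:walls}). For $p=2$, Guentner and Higson \cite{GH}
proved this for proper actions on finite-dimensional CAT(0) cube
complexes, and it is false without a restriction on the dimension.
Applying our result to a group of Osajda \cite{Osajda}, we obtain a
non-exact group with the $p$-AP for all $p\neq2$
(Corollary~\ref{cor:nonexact}). Thus the $p$-AP is strictly weaker than
the AP. The same example shows that the characterization of property A
by ghosts, due to Roe and Willett \cite{RW}, fails on $\ell^p$ for
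every $p\neq 2$.

We then turn to the scalar property. Higher-rank lattices are known to
fail the version with coefficients \cite[Corollary~6.12]{Chung}, but we
know of no earlier group failing the scalar version for any $p$. We
construct a finitely generated group $\Gamma$ such that
$B_u^p(|\Gamma|)^\Gamma$ is nonseparable, and hence
\[
F_\lambda^p(\Gamma)\subsetneq B_u^p(|\Gamma|)^\Gamma,
\]
for all $1<p<\infty$ (Theorem~\ref{thm:noITAP}). The case $p=2$ answers
Roe's question in the negative. There are finitely presented
counterexamples as well (Corollary~\ref{cor:fp}).

For metric spaces, we prove the converse of
\cite[Theorem~3.6]{Chung}: if $X$ has bounded geometry and $B_u^p(X)$
is $p$-nuclear for one $p\in(1,\infty)$, then $X$ has property A
(Theorem~\ref{thm:nuclear}). The case $p=2$ is classical, and the
corresponding problem for reduced group algebras was treated by Wang
\cite{Wang}. Other recent characterizations of property A, concerning
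quasi-locality and maximal norms at $p=2$, appear in \cite{DT,FLZ}.

Notation and the results we need from \cite{Chung} are collected in
Section~2. Section~3 deals with $p$-nuclearity, Section~4 with the main
theorem, Section~5 with spaces with walls, and Section~6 with Roe's
question. The proofs of the four theorems are independent of one
another.

\subsection*{AI Declaration}

This article was written by an AI system.

\section{Preliminaries}

Throughout, $1<p<\infty$ and $1/p+1/q=1$. All pairings are bilinear,
and all groups are countable and discrete. We put $K=K(\ell^p)$ and
$M_n^p=B(\ell_n^p)$, and we denote by $P_F$ the coordinate projection
onto a set $F$.

\subsection{$\ell^p$ uniform Roe algebras}

An $SQ_p$ space is a subspace of a quotient of an $L^p$ space. For such
a space $E$, matrices over $B(E)$ are normed as operators on
$\ell_k^p(E)$. A linear map is a $p$-complete contraction if it is
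contractive at all matrix levels. The symbol $\otimes$ between spaces
of operators denotes the spatial tensor product, and $\odot$ the
algebraic one.

Let $X$ be a metric space with bounded geometry, so that
$N_R=\sup_x|B(x,R)|$ is finite for all $R$. An operator $a=[a_{x,y}]$
on $\ell^p(X,E)$ has propagation at most $R$ if $a_{x,y}=0$ for
$d(x,y)>R$. For a closed subspace $S\subseteq B(E)$, let $B_u^p(X,S)$
be the norm closure of the bounded finite propagation operators with
entries in $S$, and put $B_u^p(X)=B_u^p(X,\C)$. An element of
$B_u^p(X)$ is a \emph{ghost} if its matrix belongs to $c_0(X\times X)$.

The algebra $B_u^p(X)$ is \emph{$p$-nuclear} if its identity map is a
point-norm limit of maps $\psi\circ\varphi$, where
$\varphi:B_u^p(X)\to M_n^p$ and $\psi:M_n^p\to B_u^p(X)$ are
$p$-complete contractions. We will verify property A through the
following criterion.

\begin{thm}[\cite{CTWY,Sako}]\label{thm:MSP}
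Let $X$ have bounded geometry. Suppose that for every $R>0$ there is
$L>0$ with the following property. For every finitely supported
probability measure $\mu$ on $X$, some set $Z$ with $\mu(Z)\geq1/2$ is
a union of sets of diameter at most $L$ at mutual distances greater
than $R$. Then $X$ has property A.
\end{thm}

Indeed, approximating an arbitrary finite measure by finitely supported
ones gives the metric sparsification property with constant $1/4$. This
implies the operator norm localization property \cite{CTWY}, which is
equivalent to property A \cite{Sako}.

\subsection{Approximation properties of groups}

Let $A_p(\Gamma)$ be the Fig\`a-Talamanca--Herz algebra of a group
$\Gamma$, and let $M_{cb}A_p(\Gamma)$ be its space of $p$-completely
bounded multipliers. By \cite[Proposition~8.4 and Theorem~8.6]{Daws},
this space consists of the functions $u$ for which Schur multiplication
by $(s,t)\mapsto u(st^{-1})$ is bounded on $B(\ell^p(\Gamma))$, with
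the corresponding norm. In particular, its unit ball is closed under
pointwise limits. Moreover, $\|u\|\leq1$ if every finite set
$F\subseteq\Gamma$ admits a factorization
\begin{equation}\label{eq:schur}
u(st^{-1})=\langle\beta_s,\alpha_t\rangle\qquad(s,t\in F)
\end{equation}
with $\alpha_t$ and $\beta_s$ in the unit balls of $\ell^p$ and
$\ell^q$.

The group has the \emph{$p$-AP} if $1$ lies in the weak$^*$ closure of
$A_p(\Gamma)$ in $M_{cb}A_p(\Gamma)$, the predual being the closed span
of the point evaluations. It is \emph{$p$-weakly amenable} if
$A_p(\Gamma)$ has an approximate identity which is bounded in
$M_{cb}A_p(\Gamma)$, and the infimum of the bounds is denoted by
$\Lambda_p(\Gamma)$. The second property implies the first \cite{ALR}.
The $2$-AP is the AP, and it implies exactness \cite{HK,BO}.

Write $|\Gamma|$ for $\Gamma$ with a proper right-invariant metric, and
$F_\lambda^p(\Gamma)$ for the closed span of the left translations
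$\lambda_g$ on $\ell^p(\Gamma)$. An operator $a$ on $\ell^p(\Gamma,E)$
is \emph{invariant} if $a_{s,t}$ depends only on $st^{-1}$. A
superscript $\Gamma$ denotes the subspace of invariant operators. There
are inclusions
\begin{equation}\label{eq:chain}
F_\lambda^p(\Gamma)\otimes S
\subseteq B_u^p(|\Gamma|)^\Gamma\otimes S
\subseteq(B_u^p(|\Gamma|)\otimes S)^\Gamma
\subseteq B_u^p(|\Gamma|,S)^\Gamma .
\end{equation}
If they are all equalities, then $\Gamma$ has the \emph{$p$-ITAP for
$S$}. The \emph{$p$-ITAP} is the case $S=\C$, and the
\emph{$p$-operator ITAP} is the $p$-ITAP for all closed subspaces
$S\subseteq K$.

\begin{thm}[\cite{Chung}]\label{thm:chung}
Let $\Gamma$ be a group and put $A=B_u^p(|\Gamma|)$.
\begin{enumerate}
\item[(a)] If $\Gamma$ has the $p$-AP, then it has the $p$-ITAP for
every closed subspace $S\subseteq B(E)$, where $E$ is any $SQ_p$ space.
\item[(b)] Suppose that $\Gamma$ has the $p$-operator ITAP and that,
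for each closed $S\subseteq K$, every element of $B_u^p(|\Gamma|,K)$
with entries in $S$ lies in $B_u^p(|\Gamma|,S)$. Then $\Gamma$ has the
$p$-AP.
\item[(c)] Suppose that, for each closed $S\subseteq K$, every
$a\in A^\Gamma\otimes K$ with $(\phi\otimes\mathrm{id})(a)\in S$ for
all $\phi\in(A^\Gamma)^*$ lies in $A^\Gamma\otimes S$. Then $\Gamma$
has the $p$-AP.
\item[(d)] The $p$-ITAP passes to subgroups.
\end{enumerate}
\end{thm}

Parts (a), (b) and (d) are Theorem~6.5, Theorem~6.9 and
Proposition~4.11 of \cite{Chung}, while (c) combines Theorems~5.4
and~6.7 there. None of them assumes exactness.

\section{Property A and $p$-nuclearity of $\ell^p$ uniform Roe algebras}

In this section, we recover property A from approximate factorizations
through matrix algebras. We begin with a finite form of Pisier's
factorization theorem, in which $\ell^p$ spaces suffice in place of
$SQ_p$ spaces.

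\begin{lem}[cf.\ \cite{Pisier}]\label{lem:factor}
Let $\psi:M_n^p\to B(\ell^p(X))$ be a $p$-complete contraction. Let
$(\xi_j)_{j\in J}$ and $(\eta_i)_{i\in I}$ be finite families in the
unit balls of $\ell^p(X)$ and $\ell^q(X)$. Then there are a finite set
$\Omega$ and vectors $A_j\in\ell^p(\Omega,\ell_n^p)$ and
$B_i\in\ell^q(\Omega,\ell_n^q)$ of norm at most $1$ such that
\[
\langle\eta_i,\psi(b)\xi_j\rangle=\langle B_i,(1\otimes b)A_j\rangle
\qquad(b\in M_n^p,\ i\in I,\ j\in J).
\]
\end{lem}

\begin{proof}
Consider the finite-dimensional real vector space
\[
\mathcal V=((M_n^p)^*)^{I\times J}\times\mathbb R^J\times\mathbb R^I.
\]
Let $\mathcal C\subseteq\mathcal V$ consist of the triples
$(\kappa,s,t)$ for which there are a finite set $\Omega$ and vectors
$A_j,B_i$ with
\[
\kappa_{ij}(b)=\langle B_i,(1\otimes b)A_j\rangle,\qquad
\|A_j\|^p\leq s_j,\qquad\|B_i\|^q\leq t_i.
\]
Disjoint unions of the sets $\Omega$, and the rescaling
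$(A_j,B_i)\mapsto(r^{1/p}A_j,r^{1/q}B_i)$, show that $\mathcal C$ is a
convex cone. It is generated by the triples with $|\Omega|=1$, so by
Carath\'eodory's theorem one may always take $|\Omega|=\dim\mathcal V$.
By compactness, $\mathcal C$ is therefore closed.

We must show that $(\kappa,1,1)\in\mathcal C$ for
$\kappa_{ij}(b)=\langle\eta_i,\psi(b)\xi_j\rangle$. If not, a
separating functional gives $b_{ij}\in M_n^p$ and real numbers
$\sigma_j,\tau_i$ such that
\begin{equation}\label{eq:sep1}
\operatorname{Re}\sum_{i,j}\langle\beta_i,b_{ij}\alpha_j\rangle
\leq\frac1p\sum_j\sigma_j\|\alpha_j\|^p
+\frac1q\sum_i\tau_i\|\beta_i\|^q
\end{equation}
for all $\alpha_j\in\ell_n^p$ and $\beta_i\in\ell_n^q$, while
\begin{equation}\label{eq:sep2}
\operatorname{Re}\sum_{i,j}\langle\eta_i,\psi(b_{ij})\xi_j\rangle
>\frac1p\sum_j\sigma_j+\frac1q\sum_i\tau_i.
\end{equation}
By \eqref{eq:sep1}, the $\sigma_j$ and $\tau_i$ are nonnegative. After
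a small increase, we may assume that they are positive. Then
\eqref{eq:sep1} shows that the block matrix
$[\tau_i^{-1/q}b_{ij}\sigma_j^{-1/p}]$ is a contraction, and hence so
is its image under $\psi$. Test this image on $(\sigma_j^{1/p}\xi_j)_j$
and $(\tau_i^{1/q}\eta_i)_i$. It follows that the left side of
\eqref{eq:sep2} is at most
$(\sum_j\sigma_j)^{1/p}(\sum_i\tau_i)^{1/q}$, which contradicts Young's
inequality.
\end{proof}

The next proof uses a square function argument in the manner of Dor
\cite{Dor} to make the vectors above disjointly supported. It ends with
the randomized rounding of Kleinberg and Tardos \cite{KT}.

\begin{thm}\label{thm:nuclear}
Let $X$ be a metric space with bounded geometry and let $1<p<\infty$.
Then $B_u^p(X)$ is $p$-nuclear if and only if $X$ has property A.
\end{thm}

\begin{proof}
Property A implies $p$-nuclearity by \cite[Theorem~3.6]{Chung}. For
$C^*$-algebras, $2$-nuclearity is nuclearity \cite{Smith}, so the
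converse for $p=2$ is \cite[Theorem~5.5.7]{BO}. Conjugating the maps
$\varphi$ and $\psi$ by transposition shows that $B_u^p(X)$ is
$p$-nuclear if and only if $B_u^q(X)$ is $q$-nuclear. We may thus
assume that $p>2$ and that $B_u^p(X)$ is $p$-nuclear.

Fix $R>0$. By uniform convexity of $\ell^p$ and uniform continuity of
the Mazur map, there is $\tau\in(0,1/4)$ with the following property.
If $f,f'\in\ell^p$ and $h\in\ell^q$ are nonnegative vectors with
$\|f\|,\|f'\|\leq1+\tau$, $\|h\|\leq1$ and
$\langle h,f\rangle,\langle h,f'\rangle\geq1-2\tau$, then
\begin{equation}\label{eq:mazur}
\left\|\frac{f^p}{\|f\|^p}-\frac{(f')^p}{\|f'\|^p}\right\|_1
\leq\frac1{3N_R}.
\end{equation}
Choose $\delta\in(0,\tau)$ so small that
\[
\delta':=1-(1-\delta)^{p^2/(p-2)}\leq\tau^p/8.
\]

The set $\{(x,y):d(x,y)\leq R\}$ is a finite union of graphs of partial
bijections. Apply $p$-nuclearity, with tolerance $\delta$, to the
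corresponding partial permutation matrices. We obtain $n$ and a
$p$-complete contraction $\psi:M_n^p\to B_u^p(X)$ such that
\begin{equation}\label{eq:near}
\max_{\|b\|\leq1}|\psi(b)_{x,y}|\geq1-\delta
\qquad\text{whenever }d(x,y)\leq R.
\end{equation}
We check the condition of Theorem~\ref{thm:MSP} with $L=nR$.

Let $\mu$ be a probability measure with finite support $F$. Apply
Lemma~\ref{lem:factor} to the vectors $\delta_x\in\ell^q(X)$, for
$x\in F$, and
\[
\xi_\epsilon=\sum_{y\in F}\epsilon_y\mu(y)^{1/p}\delta_y,
\qquad\epsilon\in\{\pm1\}^F.
\]
Call the resulting vectors $B_x$ and $A(\epsilon)$, and view them as
scalar functions on $\Omega\times\{1,\ldots,n\}$. With $\mathbb E$
denoting the average over $\epsilon$, put
$A_y=\mu(y)^{-1/p}\,\mathbb E[\epsilon_yA(\epsilon)]$. Then
\begin{equation}\label{eq:entries}
\psi(b)_{x,y}=\langle B_x,(1\otimes b)A_y\rangle\qquad(x,y\in F).
\end{equation}
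In particular, $\|A_y\|\geq1-\delta$ by \eqref{eq:near}.

Define, pointwise on $\Omega\times\{1,\ldots,n\}$,
\[
g_y=\mu(y)^{1/p}|A_y|,\qquad
G=\Big(\sum_yg_y^2\Big)^{1/2},\qquad M=\max_yg_y.
\]
The inequalities of Bessel and Jensen give
$G^p\leq\mathbb E|A(\epsilon)|^p$, so $\|M\|_p\leq\|G\|_p\leq1$. Since
$\sum_yg_y^p\leq G^2M^{p-2}$, H\"older's inequality yields
\[
(1-\delta)^p\leq\sum_y\mu(y)\|A_y\|^p\leq\|M\|_p^{p-2}\leq1.
\]
Hence $\|M\|_p^p\geq1-\delta'$. Partition $\Omega\times\{1,\ldots,n\}$
into sets $D_y$ such that $g_y=M$ on $D_y$, and put
$A_y'=\mathbf 1_{D_y}A_y$. Then
\[
\sum_y\mu(y)\|A_y-A_y'\|^p\leq\delta',\qquad
\sum_y\mu(y)\big(\|A_y\|^p-(1-\delta)^p\big)\leq\delta',
\]
and all summands are nonnegative. By Markov's inequality, the set
\[
F_0=\{y\in F:\|A_y-A_y'\|\leq\tau,\ \|A_y\|\leq1+\tau\}
\]
satisfies $\mu(F_0)\geq1-2\delta'/\tau^p\geq3/4$.

For $y\in F_0$ and $\omega\in\Omega$, put
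$f_y(\omega)=\|A_y'(\omega,\cdot)\|_p$ and
$h_y(\omega)=\|B_y(\omega,\cdot)\|_q$. If $x,y\in F_0$ and
$d(x,y)\leq R$, then \eqref{eq:near} and \eqref{eq:entries} give
$\langle h_x,f_y\rangle\geq1-\delta-\tau$. This includes the case
$x=y$. By \eqref{eq:mazur}, the probability vectors
$\nu_y=f_y^p/\|f_y\|^p$ on $\Omega$ therefore satisfy
\[
\|\nu_x-\nu_y\|_1\leq\frac1{3N_R}
\qquad(x,y\in F_0,\ d(x,y)\leq R).
\]
As the sets $D_y$ are disjoint, each $\omega\in\Omega$ lies in the
support of $\nu_y$ for at most $n$ points $y$.

Take independent uniformly distributed points $(\omega^k,t^k)$,
$k\geq1$, in $\Omega\times[0,1]$. For $y\in F_0$, let
$\omega_y=\omega^k$, where $k$ is the first index with
$t^k<\nu_y(\omega^k)$. Considering the first point which falls below
the graph of $\max(\nu_x,\nu_y)$, we see that
\[
\mathbb P(\omega_x\neq\omega_y)
\leq\frac{\|\nu_x-\nu_y\|_1}{\|\max(\nu_x,\nu_y)\|_1}
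\leq\|\nu_x-\nu_y\|_1.
\]
Thus the random set
\[
Z=\{y\in F_0:\omega_x=\omega_y\text{ for all }x\in F_0\cap B(y,R)\}
\]
has expected measure at least $\frac23\mu(F_0)\geq\frac12$. Fix an
outcome with $\mu(Z)\geq\frac12$, and join two points of $Z$ when their
distance is at most $R$. The map $y\mapsto\omega_y$ is constant on each
component of this graph. Each component therefore has at most $n$
points, and so has diameter at most $nR$. Distinct components are more
than $R$ apart, so Theorem~\ref{thm:MSP} applies.
\end{proof}

The range of exponents is optimal, since $B_u^1(X)$ is always
$1$-nuclear \cite[Theorem~3.6]{Chung}.

\section{The $p$-AP and the $p$-operator ITAP}

In this section, we show that compactness of ghosts implies the
condition on matrix entries in Theorem~\ref{thm:chung}(b), and that it
is in turn a consequence of the $p$-operator ITAP.

\subsection{Ghosts and coefficient spaces}

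Approximation by Schur multipliers of finite propagation forces ghosts
to be compact \cite{CD}. The following result goes in the opposite
direction.

\begin{prop}\label{prop:ghost-entry}
Let $X$ have bounded geometry, and suppose that every ghost in
$B_u^p(X)$ is compact. Let $E$ be an $SQ_p$ space, let
$a\in B_u^p(X,B(E))$, and let $c>0$. Then there is a bounded operator
$b$ of finite propagation such that $\|a-b\|\leq c$ and
$b_{x,y}\in\C a_{x,y}$ for all $x,y\in X$.
\end{prop}

\begin{proof}
Assuming that no such $b$ exists, we construct a noncompact ghost.

Fix $R>0$. For finite $F\subseteq X$, let $V_F$ be the
finite-dimensional space of operators $b$ on $\ell^p(F,E)$ with
$b_{x,y}\in\C a_{x,y}$ for all $x,y\in F$. Let $V_{F,R}$ be the
subspace of those with propagation at most $R$, and put $a_F=P_FaP_F$.
There is a finite set $F=F_R$ with
\[
\operatorname{dist}(a_F,V_{F,R})>c.
\]
Otherwise, we could choose $b_F\in V_{F,R}$ with $\|a_F-b_F\|\leq c$
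along an exhaustion of $X$. For each $(x,y)$, the entries $(b_F)_{x,y}$
would be bounded in a space of dimension at most one. A subsequence
would then converge entrywise to an operator $b$ as in the statement.

By the Hahn--Banach theorem, there is $\phi\in V_F^*$ with
$\|\phi\|<1$, $\phi(a_F)=c$ and $\phi(V_{F,R})=0$. Consider the
functionals on $V_F$ of the form
\[
b\longmapsto\sum_{x,y\in F}\langle\eta_x,(1_m\otimes b_{x,y})\xi_y\rangle,
\]
where $m\geq1$, $\xi_y\in\ell_m^p(E)$, $\eta_x\in\ell_m^q(E^*)$,
$\sum_y\|\xi_y\|^p\leq1$ and $\sum_x\|\eta_x\|^q\leq1$. They form a
convex, balanced, norming subset of the unit ball of $V_F^*$. As $V_F$
is finite-dimensional, this subset contains the open unit ball. Hence
$\phi$ has the above form.

Write $\xi_y=s_y\xi_y'$ and $\eta_x=t_x\eta_x'$, with $s_y,t_x\geq0$
and unit vectors $\xi_y',\eta_x'$. Define
$\Phi_R:B(\ell^p(X,E))\to B(\ell^p(X))$ by
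\[
\Phi_R(b)_{x,y}=\langle\eta_x',(1_m\otimes b_{x,y})\xi_y'\rangle
\qquad(x,y\in F),
\]
with all other entries zero. The operator $\Phi_R(b)$ is the product of
$1_m\otimes b$ with a diagonal contraction on each side. Thus $\Phi_R$
is contractive and does not increase propagation.

Put $T_R=\Phi_R(a)$, after first modifying $\Phi_R$ by deleting the
rows with $t_x=0$ and the columns with $s_y=0$. This modification
preserves both properties of $\Phi_R$. Since
$t_x(T_R)_{x,y}s_y=\phi(e_{x,y}\otimes a_{x,y})$ for $x,y\in F$, we
have
\[
\|T_R\|\geq|\langle t,T_Rs\rangle|=c,
\qquad (T_R)_{x,y}=0\ \text{ if }d(x,y)\leq R.
\]

Let $\varepsilon(R)$ be the distance from $a$ to the operators of
propagation at most $R$, so that $\varepsilon(R)\to0$ as $R\to\infty$.
If $b$ has propagation at most $R$, then each row or column of $T_R$ is
a restriction of the same row or column of $\Phi_R(a-b)$. Hence the
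rows and columns of $T_R$ have norm at most $\varepsilon(R)$, in
$\ell^q$ and $\ell^p$ respectively.

Choose $R_k\to\infty$ inductively so that
$2|D_k|\varepsilon(R_k)\leq c/2$, where $D_k=\bigcup_{j<k}F_{R_j}$. Put
\[
\Psi(b)=\bigoplus_k(1-P_{D_k})\Phi_{R_k}(b)(1-P_{D_k}).
\]
The blocks are supported on the disjoint finite sets
$F_{R_k}\setminus D_k$. Therefore $\Psi$ is a contraction which does
not increase propagation, and $\Psi(a)\in B_u^p(X)$. The $k$th block of
$\Psi(a)$ has entries bounded by $\varepsilon(R_k)$ and norm at least
$c-2|D_k|\varepsilon(R_k)\geq c/2$. So $\Psi(a)$ is a noncompact ghost.
\end{proof}

For the coefficient space $K$, membership is decided by the entries
without any assumption on $X$. When $p=2$, this is the known
description of the Roe algebra as the locally compact band-dominated
operators (cf.\ \cite{BV}).

\begin{lem}\label{lem:compact-entries}
If $a\in B_u^p(X,B(\ell^p))$ has compact entries, then
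$a\in B_u^p(X,K)$.
\end{lem}

\begin{proof}
Each row $a_x:\ell^p(X,\ell^p)\to\ell^p$ of $a$ is the norm limit of
its finite truncations, because this holds for operators of finite
propagation. Thus $a_x$ is compact. Given $\varepsilon>0$, choose
finite-rank coordinate projections $Q_x$ on $\ell^p$ with
$\sum_x\|(1-Q_x)a_x\|<\varepsilon$, and put $Q=\bigoplus_xQ_x$. Then
$\|a-Qa\|<\varepsilon$. If $b$ has finite propagation, then $Qb$ has
finite propagation and compact entries. Hence $Qa\in B_u^p(X,K)$.
\end{proof}

We now make a ghost invariant by the absorption principle, as in the
usual proof that ghosts obstruct exactness (cf.\ \cite{HLS}).

\begin{prop}\label{prop:ITAP-ghost}
If $\Gamma$ has the $p$-ITAP for $K$, then every ghost in
$B_u^p(|\Gamma|)$ is compact.
\end{prop}

\begin{proof}
We may assume that $\Gamma$ is infinite and identify the coefficient
space $\ell^p$ with $\ell^p(\Gamma)$. Let $W$ be the invertible
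isometry of $\ell^p(\Gamma\times\Gamma)$ given by
$W(\delta_r\otimes\delta_y)=\delta_{yr}\otimes\delta_y$. For
$T\in B(\ell^p(\Gamma))$, put $\widehat T=W(1\otimes T)W^{-1}$. As a
matrix over the first factor,
\[
\widehat T_{s,t}=T^{(st^{-1})},\qquad\text{where}\quad
T^{(g)}\delta_y=T_{gy,y}\,\delta_{gy}.
\]
Thus $\widehat T$ is invariant, and it has finite propagation whenever
$T$ does.

Let $T\in B_u^p(|\Gamma|)$ be a ghost. Then
$\widehat T\in B_u^p(|\Gamma|,B(\ell^p))$ by continuity, and every
$T^{(g)}$ is compact. Lemma~\ref{lem:compact-entries} and the
hypothesis give
\[
\widehat T\in B_u^p(|\Gamma|,K)^\Gamma=F_\lambda^p(\Gamma)\otimes K.
\]
Since $1\otimes P_F$ commutes with $W$, it follows that
\[
\|(1-P_F)T\|=\|(1\otimes(1-P_F))\widehat T\|\longrightarrow0
\]
as $F$ increases through the finite subsets of $\Gamma$. Hence $T$ is
compact.
\end{proof}

\subsection{Characterizations of the $p$-AP}

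\begin{thm}\label{thm:main}
Let $\Gamma$ be any countable discrete group and let $1<p<\infty$. The
following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ has the $p$-AP.
\item[(ii)] $\Gamma$ has the $p$-operator ITAP.
\item[(iii)] $\Gamma$ has the $p$-ITAP for all closed subspaces
$S\subseteq B(E)$ and all $SQ_p$ spaces $E$.
\item[(iv)] All ghosts in $B_u^p(|\Gamma|)$ are compact, and
\[
B_u^p(|\Gamma|)^\Gamma\otimes S=(B_u^p(|\Gamma|)\otimes S)^\Gamma
\]
for all closed subspaces $S\subseteq K$.
\end{enumerate}
In particular, the $2$-operator ITAP implies exactness.
\end{thm}

\begin{proof}
Theorem~\ref{thm:chung}(a) is (i)$\Rightarrow$(iii), and (ii) is a
special case of (iii).

Assume (ii). All ghosts are compact by
Proposition~\ref{prop:ITAP-ghost}, so (iv) follows from
\eqref{eq:chain}. Moreover, if $a\in B_u^p(|\Gamma|,K)$ has entries in
a closed subspace $S$, then so do the approximants provided by
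Proposition~\ref{prop:ghost-entry}. Thus $a\in B_u^p(|\Gamma|,S)$, and
Theorem~\ref{thm:chung}(b) gives (i).

Finally, assume (iv) and put $A=B_u^p(|\Gamma|)$. Let
$a\in A^\Gamma\otimes K$ have all its slices
$(\phi\otimes\mathrm{id})(a)$ in $S$. Then $a$ is invariant, and its
entries, being slices, lie in $S$. By invariance, each approximant from
Proposition~\ref{prop:ghost-entry} is a finite sum
\[
b=\sum_g\lambda_gd_g\otimes a_{g,e},
\]
where $a_{g,e}\neq0$ and $d_g$ is a scalar diagonal matrix. The entries
of $d_g$ are bounded by $\|b\|/\|a_{g,e}\|$, so $b\in A\odot S$. Hence
$a\in(A\otimes S)^\Gamma=A^\Gamma\otimes S$, and (i) follows from
Theorem~\ref{thm:chung}(c).
\end{proof}

In (iv), the exactness hypothesis of \cite{KU,Chung} has been replaced
by a condition which is necessary for the $p$-AP. We do not know
whether the tensor identity alone suffices.

\section{$p$-weak amenability and spaces with walls}

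In this section, we show that for $p\neq2$ there are non-exact groups
satisfying the conditions of Theorem~\ref{thm:main}.

A space with walls is a set $Z$ with a family of partitions into two
parts, called walls, such that the number $d(z,z')$ of walls separating
any two points is finite. A wall-preserving action of $\Gamma$ is
\emph{proper} if $l(g)=d(z_0,gz_0)$ has finite sublevel sets for some
$z_0\in Z$. Metrically proper actions on CAT(0) cube complexes of
arbitrary dimension give examples.

We follow the method of analytic families of multipliers, which goes
back to Pytlik and Szwarc \cite{PS} and was used for cube complexes in
\cite{GH}. The new point is the next lemma. It provides multipliers of
norm one for nonreal parameters, so that no bound on the dimension is
needed. We use the convention $0^0=1$.

\begin{lem}\label{lem:two-point}
Let $p\neq2$. There is a connected open set $U\subseteq\C$ containing
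$(-1,1)$ with the following property. For each $w\in U$ there are
$m\geq1$ and vectors $\alpha_0,\alpha_1\in\ell_m^p$ and
$\beta_0,\beta_1\in\ell_m^q$ of norm at most $1$ such that
\[
\langle\beta_j,\alpha_k\rangle=w^{|j-k|}\qquad(j,k\in\{0,1\}).
\]
\end{lem}

\begin{proof}
Let $\mathcal N$ be the set of $w\in\C$ admitting such vectors. Direct
sums, with weights $r^{1/p},(1-r)^{1/p}$ on the $\alpha_k$ and
$r^{1/q},(1-r)^{1/q}$ on the $\beta_j$, show that $\mathcal N$ is
convex. It is stable under complex conjugation, and taking $m=1$ shows
that $\pm1\in\mathcal N$.

Choose distinct $a,b>0$ with $a^p+b^p=1$, and consider the unit vectors
\begin{align*}
\alpha_0&=(a,ib),&\beta_0&=(a^{p-1},-ib^{p-1}),\\
\alpha_1&=(ib,a),&\beta_1&=(-ib^{p-1},a^{p-1}).
\end{align*}
They show that $ic\in\mathcal N$, where $c=ab(a^{p-2}-b^{p-2})$. Since
$p\neq2$, we have $c\neq0$. Let $U$ be the open rhombus with vertices
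$\pm1$ and $\pm ic$.
\end{proof}

\begin{thm}\label{thm:walls}
If $\Gamma$ acts properly on a space with walls, then
$\Lambda_p(\Gamma)=1$ for every $p\in(1,\infty)\setminus\{2\}$.
\end{thm}

\begin{proof}
For $w\in U$, put $u_w(g)=w^{l(g)}$. Let $F\subseteq\Gamma$ be finite.
Only finitely many walls, say $N$, separate two of the points
$s^{-1}z_0$ with $s\in F$. Recording the side of each wall on which
$s^{-1}z_0$ lies, we obtain $\epsilon_j(s)\in\{0,1\}$ such that
\[
l(st^{-1})=d(s^{-1}z_0,t^{-1}z_0)
=\sum_{j=1}^N|\epsilon_j(s)-\epsilon_j(t)|\qquad(s,t\in F).
\]
With the vectors of Lemma~\ref{lem:two-point}, this gives
\[
u_w(st^{-1})=\Big\langle\bigotimes_{j=1}^N\beta_{\epsilon_j(s)},
\bigotimes_{j=1}^N\alpha_{\epsilon_j(t)}\Big\rangle.
\]
This is a factorization as in \eqref{eq:schur}, so
$\|u_w\|_{M_{cb}A_p(\Gamma)}\leq1$ for all $w\in U$.

Suppose that the closed disc of radius $\rho$ about $w_0$ lies in $U$,
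and put
\[
v_k(g)=\frac1{2\pi i}\int_{|w-w_0|=\rho}
\frac{u_w(g)}{(w-w_0)^{k+1}}\,dw.
\]
As a pointwise limit of Riemann sums, $v_k$ has multiplier norm at most
$\rho^{-k}$. Hence $u_w=\sum_k(w-w_0)^kv_k$ in norm for
$|w-w_0|<\rho$. Thus $w\mapsto u_w$ is a holomorphic map from $U$ to
$M_{cb}A_p(\Gamma)$.

Let $\mathcal J$ be the norm closure of the finitely supported
functions in $M_{cb}A_p(\Gamma)$. For $w_0=0$, the coefficient $v_k$ is
the indicator function of the finite set $\{g:l(g)=k\}$. The image of
$u_w$ in $M_{cb}A_p(\Gamma)/\mathcal J$ therefore vanishes for $w$ near
$0$. By the identity theorem, it vanishes on all of $U$.

In particular, $u_r$ lies in the unit ball of $\mathcal J$ for $0<r<1$.
Since $u_r\to1$ pointwise as $r\to1$, there are finitely supported
functions of multiplier norm at most $1$ which converge pointwise to
$1$. They form an approximate identity for $A_p(\Gamma)$, because the
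finitely supported functions are dense in that algebra.
\end{proof}

\begin{cor}\label{cor:nonexact}
There is a finitely generated group $\Gamma$ which is not exact, and
hence does not have the AP, such that for every
$p\in(1,\infty)\setminus\{2\}$:
\begin{enumerate}
\item[(i)] $\Gamma$ is $p$-weakly amenable and has both the $p$-AP and
the $p$-operator ITAP;
\item[(ii)] all ghosts in $B_u^p(|\Gamma|)$ are compact, although this
algebra is not $p$-nuclear.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem~2]{Osajda}, there is a finitely generated group
without property A which acts properly on a space with walls. It is not
exact \cite[Chapter~5]{BO}. Apply Theorems~\ref{thm:walls},
\ref{thm:main} and~\ref{thm:nuclear}.
\end{proof}

The dependence on $p$ is also visible among exact groups. The wreath
product $(\mathbb Z/2)\wr\mathbb F_2$ acts properly on a space with
walls \cite{CSV} and is not weakly amenable \cite{Ozawa}. Its constant
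$\Lambda_p$ thus equals $1$ for $p\neq2$ and is infinite for $p=2$.

\section{A group without the $p$-ITAP}

In this section, we construct a group whose Cayley graph contains
expanders with very small overlaps between their translates. Summing
the averaging projections over all translates gives invariant
operators. After a small perturbation which is not invariant, these
sums become block diagonal and can be approximated by random walks.

\subsection{The group}

The matrices
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely
generate a subgroup of finite index in $\mathrm{SL}(2,\mathbb Z)$. For
$k\geq3$, let $C_k$ be the $4$-regular Cayley graph of its image modulo
$3^k$. These graphs form an expander family by Selberg's theorem (see
\cite{Lub}), so their diameters are $O(k)$. A word of length $r$ has
entries bounded by $3^r$, so $\girth C_k\geq k$. For $k'\geq k$, the
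natural map $C_{k'}\to C_k$ is a regular covering.

A labelling of a graph orients its edges and marks them by letters. It
is reduced if paths without backtracking, which we call reduced paths,
carry freely reduced words. Osajda's theorem
\cite[Theorem~2.7]{Osajda} applies to finite connected graphs of
bounded degree whose girths tend to infinity and whose diameters are
bounded by a constant multiple of their girths. It gives a subsequence
$(X_n)_{n\geq1}$ of $(C_k)$ and a reduced labelling of
$\bigsqcup_nX_n$ by a finite set $\Sigma$ with the following property:
the label of a reduced path in $X_n$ of length at least
\[
r_n=\lceil\tfrac16\girth X_n\rceil
\]
occurs on no other path in $\bigsqcup_mX_m$.

Put $\delta_n=(2|X_n|)^{-n}$, where $|\cdot|$ counts vertices. Let
$Y_n$ be the first of the graphs $C_k$ after $X_n$ such that
\begin{equation}\label{eq:size}
25^{r_n}\leq\delta_n|Y_n|.
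\end{equation}
Pull the labelling back along $Y_n\to X_n$. Labelled covers were used
for a different purpose in \cite{AO,Osajda}. Define
\[
\Gamma=\langle\,\Sigma\mid
\text{labels of simple closed paths in }Y_n,\ n\geq1\,\rangle.
\]
Projecting paths to the graphs $X_m$ and using regularity of the
coverings, we obtain the following.
\begin{enumerate}
\item[($*$)] If a reduced path in $Y_n$ of length at least $r_n$ has
the same label as a path in $Y_m$, then $m=n$ and the two paths differ
by a deck transformation of $Y_n\to X_n$.
\end{enumerate}
Deck transformations preserve labels, and $\girth Y_n\geq\girth X_n$.
Hence $\bigsqcup_nY_n$ satisfies the graphical small cancellation
condition $Gr'(1/6)$ of \cite{GS}, in which paths related by a
label-preserving automorphism do not give rise to pieces.

Let $\mathcal G$ be the Cayley graph of $\Gamma$, with an edge labelled
$s\in\Sigma$ from $g$ to $s^{-1}g$. With this convention, right
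translations preserve the labels and the metric. We use two standard
consequences of the condition $Gr'(1/6)$, both found in
\cite[Section~2]{GS}.
\begin{enumerate}
\item[(G1)] Every label-preserving map $Y_n\to\mathcal G$ is an
isometric embedding. Its image contains all geodesics of $\mathcal G$
joining two of its vertices.
\item[(G2)] Every closed path in $\mathcal G$ bounds a van Kampen
diagram over the above presentation in which each interior arc on the
boundary of a face $\Pi$ has length less than $|\partial\Pi|/6$.
\end{enumerate}
Here an arc is a path whose inner vertices have degree two.

Call the image of a label-preserving map $Y_n\to\mathcal G$ a
\emph{copy of type $n$}. Such a map is determined by the image of one
vertex, and maps differing by a deck transformation have the same
image. Therefore:
\begin{enumerate}
\item[(G3)] Each vertex of $\mathcal G$ lies in at most $|X_n|$ copies
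of type $n$.
\item[(G4)] A reduced path lying in a copy of type $n$ and in a
different copy has length less than $\frac16\girth X_n$.
\end{enumerate}
The last assertion follows from ($*$), which also shows that the type
of a copy is well defined.

\subsection{Making the copies disjoint}

Fix a geodesic spanning tree of $\mathcal G$ rooted at $e$, and let
$\gamma_x$ be the path in this tree from $x$ to $e$. Call a vertex $x$
of a copy $Y$ an \emph{exit} of $Y$ if $\gamma_x$ meets $Y$ only in
$x$. By (G1), for every vertex $x$ of $Y$, the intersection
$\gamma_x\cap Y$ is an initial segment of $\gamma_x$ ending at an exit.

The next lemma is close to the contraction estimates of \cite{ACGH}.
Its proof is Strebel's curvature count (cf.\ \cite[Section~2]{GS}).

\begin{lem}\label{lem:exits}
Any two exits of a copy $Y$ of type $n$ are at distance less than $r_n$
in $Y$.
\end{lem}

\begin{proof}
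Let $x\neq x'$ be exits, and let $z$ be the first common vertex of
$\gamma_x$ and $\gamma_{x'}$. Then $z\notin Y$. Let $\gamma$ and
$\gamma'$ be the segments of these geodesics ending at $z$. If $\sigma$
is a simple path in $Y$ from $x'$ to $x$, then
$\gamma(\gamma')^{-1}\sigma$ is a simple closed path, so a diagram for
it as in (G2) is a topological disc.

Consider all disc diagrams as in (G2) with boundary
$\gamma(\gamma')^{-1}\sigma$, where now $\sigma$ may be any boundary
segment mapping into $Y$. Choose such a diagram $D$ with the fewest
faces. By (G1), the boundary of each face is a simple cycle which maps
injectively into some copy.

We claim that no face $\Pi$ whose boundary maps into $Y$ has an edge
$f$ on $\sigma$. Otherwise, $(\sigma\cup\partial\Pi)\setminus f$ would
contain a simple path $\sigma'$ in $D$ from $x'$ to $x$. This path maps
into $Y$, so it meets $\gamma\cup\gamma'$ only at its endpoints. Then
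$\gamma(\gamma')^{-1}\sigma'$ bounds a disc subdiagram, which omits $f$
and hence $\Pi$. Its interior arcs are contained in interior arcs of
$D$, so this contradicts minimality.

By the claim and (G4), every arc shared by $\sigma$ and a face $\Pi$
has length less than both $|\partial\Pi|/6$ and $r_n$. It remains to
show that $\sigma$ is a single arc.

Add an edge from $x$ to $x'$ outside $D$, and a face $\Pi_0$ bounded by
this edge and $\sigma$. In the resulting disc $D^+$, the vertices $x$
and $x'$ have degree at least three. For a face $\Pi$ of $D^+$, let
$e(\Pi)$ and $i(\Pi)$ be the numbers of its exterior and interior
maximal arcs. After suppressing the vertices of degree two, Euler's
formula gives
\[
6=\sum_v(6-2\deg v)+\sum_\Pi\kappa(\Pi)\leq\sum_\Pi\kappa(\Pi),
\]
where $\kappa(\Pi)=6-2e(\Pi)-i(\Pi)$. If $\sigma$ consists of $k$
maximal arcs, then $\kappa(\Pi_0)=4-k$.

Let $\Pi\neq\Pi_0$. Its interior arcs are shorter than
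$|\partial\Pi|/6$. Also $i(\Pi)\geq e(\Pi)$, since each exterior
maximal arc is followed by an interior one. If $e(\Pi)=0$, then
$i(\Pi)\geq7$ and $\kappa(\Pi)<0$. If $e(\Pi)\geq2$, then
$\kappa(\Pi)\leq0$. If $e(\Pi)=1$ and the exterior arc lies in $\gamma$
or in $\gamma'$, then this arc is geodesic and has length at most
$|\partial\Pi|/2$. In that case $i(\Pi)\geq4$, and again
$\kappa(\Pi)\leq0$.

At most one face remains, namely one whose only exterior arc has $z$ as
an inner vertex, and it has $\kappa(\Pi)\leq3$. Hence $6\leq(4-k)+3$,
so $k=1$.
\end{proof}

\begin{lem}\label{lem:disjoint}
There are pairwise disjoint sets of vertices $Z_Y\subseteq Y$, indexed
by all copies of all types, such that
$|Y\setminus Z_Y|\leq\delta_n|Y|$ whenever $Y$ has type $n$.
\end{lem}

\begin{proof}
For $Y$ of type $n$, let $Z_Y$ consist of the vertices $x$ for which
$\gamma_x$ begins with $r_n$ edges of $Y$. If $Y'$ has type $m$ and
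$x\in Z_Y\cap Z_{Y'}$, then $Y$ and $Y'$ share a reduced path of length
$\min(r_n,r_m)$. Hence $Y=Y'$ by (G4).

Every vertex of $Y\setminus Z_Y$ is within distance $r_n$ of an exit.
By Lemma~\ref{lem:exits}, all these vertices lie in a ball of radius
$2r_n$ in the $4$-regular graph $Y$. Such a ball has at most $5^{2r_n}$
vertices, and \eqref{eq:size} completes the proof.
\end{proof}

\subsection{The invariant uniform Roe algebra}

\begin{thm}\label{thm:noITAP}
Let $\Gamma$ be the finitely generated group constructed above. For
every $1<p<\infty$, the Banach space $B_u^p(|\Gamma|)^\Gamma$ contains
an isomorphic copy of $\ell^\infty$. In particular, $\Gamma$ does not
have the $p$-ITAP.
\end{thm}

\begin{proof}
For a copy $Y$, let $E_Y$ be the averaging projection on $Y$. Its
entries equal $1/|Y|$ on $Y\times Y$ and vanish elsewhere. Put
$Q_Y=P_{Z_Y}$, and define
\[
T_n=\sum_{Y\text{ of type }n}E_Y,\qquad
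T_n'=\sum_{Y\text{ of type }n}Q_YE_YQ_Y.
\]
These sums are locally finite by (G3). Right translations permute the
copies of type $n$, so $T_n$ is invariant.

We first compare $T_n$ with $T_n'$. For $Y$ of type $n$,
Lemma~\ref{lem:disjoint} and the formula for the norm of a rank-one
operator give
\[
\|E_Y-Q_YE_YQ_Y\|\leq\|(1-Q_Y)E_Y\|+\|E_Y(1-Q_Y)\|
\leq\delta_n^{1/p}+\delta_n^{1/q}.
\]
By (G3), the restriction map $\ell^p(\Gamma)\to\bigoplus^p_Y\ell^p(Y)$,
with $Y$ running over the copies of type $n$, has norm at most
$|X_n|^{1/p}$. The summation map in the other direction has norm at
most $|X_n|^{1/q}$. Factoring through these two maps, we find
\[
\varepsilon_n:=\|T_n-T_n'\|
\leq|X_n|\big(\delta_n^{1/p}+\delta_n^{1/q}\big).
\]
For $n\geq\max(p,q)$, the right side is at most $2^{-n/p}+2^{-n/q}$.
Hence $\sum_n\varepsilon_n<\infty$.

Let $c=(c_n)\in\ell^\infty$, and write $c_Y=c_n$ when $Y$ has type $n$.
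Since the sets $Z_Y$ are disjoint, the operator
\[
T'(c)=\sum_Yc_YQ_YE_YQ_Y
\]
is block diagonal. As $\|Q_YE_YQ_Y\|=|Z_Y|/|Y|\in[\frac12,1]$, we have
\begin{equation}\label{eq:lower}
\tfrac12\|c\|_\infty\leq\|T'(c)\|\leq\|c\|_\infty.
\end{equation}

Next we show that $T'(c)\in B_u^p(|\Gamma|)$. Let $W_Y$ be the
transition matrix of the lazy simple random walk on the graph $Y$. By
expansion, there is $\theta<1$, independent of $Y$, such that
$W_Y^k-E_Y$ has norm at most $\theta^k$ on $\ell^2(Y)$. Its norm on
$\ell^1(Y)$ and on $\ell^\infty(Y)$ is at most $2$. By the
Riesz--Thorin theorem,
\[
\sup_Y\|W_Y^k-E_Y\|_{B(\ell^p(Y))}\longrightarrow0
\qquad(k\to\infty).
\]
Thus the block diagonal operators $\sum_Yc_YQ_YW_Y^kQ_Y$, which have
propagation at most $k$, converge in norm to $T'(c)$.

Now put
\[
T(c)=T'(c)+\sum_nc_n(T_n-T_n').
\]
The series converges in norm and its terms have finite propagation, so
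$T(c)\in B_u^p(|\Gamma|)$. The entries of $T(c)$ are
$\sum_nc_n(T_n)_{s,t}$, so $T(c)$ is invariant. We have thus defined a
bounded linear map $T:\ell^\infty\to B_u^p(|\Gamma|)^\Gamma$.

Choose $n_0$ with $\sum_{n\geq n_0}\varepsilon_n\leq1/4$. By
\eqref{eq:lower}, we have $\|T(c)\|\geq\frac14\|c\|_\infty$ for all $c$
supported on $\{n:n\geq n_0\}$. This gives the embedding of
$\ell^\infty$. Since $F_\lambda^p(\Gamma)$ is separable, it is a proper
subalgebra of $B_u^p(|\Gamma|)^\Gamma$.
\end{proof}

\begin{cor}\label{cor:fp}
There is a finitely presented group which fails the $p$-ITAP for every
$1<p<\infty$.
\end{cor}

\begin{proof}
The sequence $(C_k)$ is computable. The subsequence $(X_n)$ in Osajda's
theorem is only required to make $\lfloor\frac16\girth X_n\rfloor$
greater than $1$ and strictly increasing, so it can be chosen
computably. The same holds for the labelling, by
\cite[Remark~2.8]{Osajda}, and for the covers $Y_n$, by
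\eqref{eq:size}. Then $\Gamma$ is recursively presented, and Higman's
embedding theorem places it in a finitely presented group. That group
fails the $p$-ITAP by Theorems~\ref{thm:noITAP}
and~\ref{thm:chung}(d).
\end{proof}

The endpoint $p=1$ has to be excluded, since every group has the
$1$-ITAP \cite[Proposition~4.2]{Chung}. Our examples contain expanders
and so are not exact. We do not know whether an exact group, such as
$\mathrm{SL}(3,\mathbb Z)$, can fail the scalar $p$-ITAP.

\end{document}
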